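# A short proof of the Palev–Stoilova theorem on highest weight representations of $U_h(A_\infty)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palev and Stoilova gave explicit formulas for a class of highest weight irreducible representations of the quantum algebras $U_h(a_\infty)$ and $U_h(A_\infty)$. We give a short, self-contained proof of their result. After conjugation by one diagonal matrix, their generators become $q$-commutators of Gel'fand–Zetlin operators, with $q$ and $q^{-1}$ alternating. A single partial fraction expansion then replaces the double-sum identities of the original proof, and the Serre relations require no computation with matrix elements.

## 1. INTRODUCTION

We reprove the theorem of Palev and Stoilova [11] on the representations of $U_h(A_\infty)$. Levendorskii and Soibelman [7] introduced this algebra as a quantization of the Lie algebra $A_\infty$ of [1], [6]. It is a completion of an algebra $U_h(a_\infty)$ given by Chevalley generators and relations.

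Let $\xi_0,\xi_1\in\mathbb C[h]$, and let $\{M_i\}_{i\in\mathbb Z}$ be a *signature*, that is, a sequence in $\mathbb C[h]$ with $M_i-M_j\in\mathbb Z_+$ for $i<j$. To these data Ref. [11] attaches a module $V$ with a basis of $C$-patterns and explicit operators on it. The theorem has two parts.

(a) The operators define a highest weight irreducible representation of $U_h(a_\infty)$ in $V$.

(b) If $M_i=\xi_0$ for $i\ll0$ and $M_i=\xi_1$ for $i\gg0$, this representation is restricted and extends to $U_h(A_\infty)$.

In the nondeformed case Palev [9] derived the formulas from those of Gel'fand and Zetlin [3] by renumbering the rows and columns of an infinite matrix. As noted in [10], this renumbering is no longer an isomorphism after deformation, and so in [11] the relations are verified directly. The verification rests on two double-sum $q$-number identities, proved by three applications of the residue theorem, and on four further identities. Irreducibility is deduced from the nondeformed case.

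We show that Palev's idea does survive deformation. One has to use $q$-commutators of alternating type and to rescale the basis (Proposition 3). This is the step that we have not found in the literature.

The other ingredients are known in substance. The quantum Gel'fand–Zetlin formulas are due to Jimbo [5]; see also [12]. Our proof of them is a $q$-version of the argument of Hersh and Lenart [4], which uses Donnelly's diamond and crossing relations [2]. Its generating function is the familiar eigenvalue of a Drinfeld current. That the Serre relations are automatic on integrable modules is a standard principle. The two $q$-commutator identities in Proposition 4 are instances of Lusztig's braid group action [8]. We prove all these facts in the form needed. The only result we quote is the triangular decomposition, which enters the definition of $U_h(A_\infty)$.

Part (a) is proved in Section 2 and part (b) in Section 3. We use the following notation:

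- $\mathbb Z_+$ is the set of non-negative integers, and "almost all" means all but finitely many;
- $q=e^{h/2}$, $\ [x]=(q^x-q^{-x})/(q-q^{-1})$, $\ [x,y]=xy-yx$;
- $I_{2k}=\{-k,\dots,k-1\}$ and $I_{2k+1}=\{-k,\dots,k\}$, with $I_0$ empty;
- $n(i)$ is the least $n$ with $i\in I_n$, so that $n(i)=2i+1$ for $i\ge0$ and $n(i)=-2i$ for $i<0$;
- $a_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}$;
- $A^T$ is the transpose of $A$ in the basis of patterns.

## 2. REPRESENTATIONS OF THE ALGEBRA $U_h(a_\infty)$

The algebra $U=U_h(a_\infty)$ is the $h$-adically complete $\mathbb C[[h]]$-algebra generated by $e_i,f_i,h_i$ $(i\in\mathbb Z)$ and a central element $c$. The Cartan relations are

$$
\begin{gathered}
{}[h_i,h_j]=0,\qquad [h_i,e_j]=(\delta_{ij}-\delta_{i,j+1})e_j,\qquad [h_i,f_j]=-(\delta_{ij}-\delta_{i,j+1})f_j,\\
[e_i,f_j]=\delta_{ij}\,[h_i-h_{i+1}+\delta_{i0}c].
\end{gathered}\tag{1}
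$$

The Serre relations are

$$
[e_i,e_j]=0\quad(|i-j|>1),\qquad e_i^2e_j-[2]e_ie_je_i+e_je_i^2=0\quad(|i-j|=1),\tag{2}
$$

together with the same relations for the $f_i$.

A *pattern* is an array $X=(M_{i,n})$, $n\ge1$, $i\in I_n$, with entries in $M_0+\mathbb Z$. Its $n$-th row must equal $(M_i)_{i\in I_n}$ for all large $n$, and its entries must satisfy

$$
M_{i-1,2k}\ge M_{i,2k-1}\ge M_{i,2k},\qquad M_{i,2k+1}\ge M_{i,2k}\ge M_{i+1,2k+1}.\tag{3}
$$

The module $V$ is the $h$-adic completion of the free $\mathbb C[[h]]$-module on the patterns. Let $V_N$ be the span of the patterns whose rows $n\ge N$ agree with the signature. It has finite rank, and $V_1$ is spanned by a single pattern $\hat X$.

We work with the shifted entries

$$
x_{i,n}=M_{i,n}-M_0-i\quad(n\text{ odd}),\qquad x_{i,n}=M_{i,n}-M_0-i-\tfrac12\quad(n\text{ even}).\tag{4}
$$

They are integers in odd rows and lie in $\mathbb Z+\frac12$ in even rows. Condition (3) says that neighbouring rows interlace strictly. Define diagonal operators with integer eigenvalues by

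$$
\lambda_n=\sum_i x_{i,n}-\sum_i x_{i,n-1},\qquad H_n=\lambda_n-\lambda_{n+1}.
$$

A *move* changes one entry by $\pm1$, and its *midpoint* is the mean of the old and the new value. A move is *allowed* if it turns the pattern into a pattern. This happens exactly when its midpoint is not an entry of a neighbouring row.

We now write down the operators of [11]. If $X'$ is obtained from $X$ by raising $x_{0,1}$, with midpoint $t$, set

$$
A_0X=\big([x_{-1,2}-t][t-x_{0,2}]\big)^{1/2}X'.\tag{5}
$$

For $n\ge1$, let $X_{jl}$ be obtained from $X$ by raising both $x_{j,n}$ and $x_{l,n+1}$, with midpoints $t$ and $s$. Set

$$
A_nX=-\sum_{j,l}\sigma\,(-PQ)^{1/2}X_{jl},\qquad \sigma=\operatorname{sign}(t-s),\tag{6}
$$

$$
P=\frac{\prod_{k\ne l}[x_{k,n+1}-t]\ \prod_k[x_{k,n-1}-t]}{\prod_{k\ne j}[x_{k,n}-t+\frac12][x_{k,n}-t-\frac12]},\qquad
Q=\frac{\prod_k[x_{k,n+2}-s]\ \prod_{k\ne j}[x_{k,n}-s]}{\prod_{k\ne l}[x_{k,n+1}-s+\frac12][x_{k,n+1}-s-\frac12]}.\tag{7}
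$$

Arrays that are not patterns are omitted. We shall see that the remaining radicands have positive constant term, and we take the roots in $\mathbb R[[h]]$ with positive constant term. Finally put $B_n=A_n^T$ and, for $k\ge0$,

$$
\rho(e_k)=A_{2k+1},\quad \rho(f_k)=B_{2k+1},\quad \rho(e_{-k-1})=B_{2k},\quad \rho(f_{-k-1})=A_{2k},\tag{8}
$$

$$
\rho(h_i)=\lambda_{n(i)}+M_0-\begin{cases}\xi_0,& i\le0,\\ \xi_1,& i>0,\end{cases}\qquad \rho(c)=\xi_0-\xi_1.\tag{9}
$$

These are Eqs. (18)–(21) of [11]. To compare with Eq. (19) there, put $n=2i+\nu-1$ and $L_{k,n}=M_{k,n}-k$. For raising and lowering terms alike,

$$
x_{k,n\pm1}-t=L_{k,n\pm1}-L_{j,n}-(-1)^\nu\mu,\qquad x_{k,n+1\pm1}-s=L_{k,n+1\pm1}-L_{l,n+1}+(-1)^\nu(1-\mu),
$$

so the two fractions in that equation are $P$ and $Q$. By (3), $\sigma$ equals $1$, $(-1)^\nu$, $-1$ for $j<l$, $j=l$, $j>l$ respectively. This is the sign $S(j,l;\nu)$ of [11].

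We first study operators that move only one entry. To an allowed move of $x_{j,n}$ with midpoint $t$ assign the weight

$$
w=-\frac{\prod_k[x_{k,n+1}-t]\ \prod_k[x_{k,n-1}-t]}{\prod_{k\ne j}[x_{k,n}-t+\frac12][x_{k,n}-t-\frac12]}.\tag{10}
$$

A move and its reverse have the same weight. The constant term of $w$ is positive. Indeed, no bracket vanishes, and the brackets in the denominator come in pairs of equal sign. If $x_{j,n}$ is the $a$-th smallest entry of its row, exactly $2a-1$ brackets in the numerator are negative.

Define $E_nX=\sum w^{1/2}X'$, summed over the allowed raising moves $X\to X'$ in row $n$, and put $F_n=E_n^T$. Note that $A_0=E_1$.

**Proposition 1.** *For all $n,m\ge1$,*

$$
[H_n,E_m]=a_{nm}E_m,\qquad [E_n,F_m]=\delta_{nm}[H_n].\tag{11}
$$

*Proof.* The first relation is clear. An off-diagonal element of $E_nF_m$ or $F_mE_n$ joins two patterns that differ by a raising move and a lowering move of two different entries. Let $t$ and $s$ be the midpoints. The two intermediate arrays are the entrywise minimum and maximum of these patterns, so both are patterns.

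The products of the weights along the two paths can differ only in the factors through which each moving entry enters the weight of the other. These factors give

$$
\varphi(s-t+\eta)\,\varphi(t-s+\eta),
$$

with $\eta=-\frac12$ on one path and $\eta=\frac12$ on the other. Here $\varphi(z)$ is $([z+\frac12][z-\frac12])^{-1}$, $[z]$ or $1$, according as $|n-m|$ is $0$, $1$ or larger. Since $\varphi$ is even or odd, the product does not depend on the sign of $\eta$. Hence $[E_n,F_m]$ is diagonal, and it vanishes for $n\ne m$.

For $n=m$ fix a pattern and consider

$$
\Phi(z)=\frac{\prod_k[z-x_{k,n+1}]\ \prod_k[z-x_{k,n-1}]}{\prod_k[z-x_{k,n}-\frac12][z-x_{k,n}+\frac12]}.
$$

This is a rational function of $q^{2z}$, equal to $q^{H_n}$ at $q^{2z}=\infty$ and to $q^{-H_n}$ at $q^{2z}=0$. The factors of the denominator vanish at the midpoints of the $2n$ moves in row $n$.

The factor of a move that is not allowed cancels against the numerator. If two moves share a midpoint, then by interlacing it is an entry of both neighbouring rows, and both factors cancel. So the poles are simple and lie at the midpoints $t$ of the allowed moves. The value $r_t$ of $[z-t]\Phi(z)$ at $z=t$ is $w$ for a lowering move and $-w$ for a raising move. Thus $\sum_t r_t$ is the diagonal element of $[E_n,F_n]$. The partial fraction expansion of $\Phi$ is

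$$
\Phi(z)=q^{H_n}+\sum_t r_t\,\frac{q-q^{-1}}{q^{2(z-t)}-1},
$$

and setting $q^{2z}=0$ gives $\sum_t r_t=[H_n]$. $\square$

**Proposition 2.** *Let $E_i$, $F_i=E_i^T$, $H_i$ be any matrices over $\mathbb R[[h]]$ that satisfy (11), with $H_i$ diagonal and integral. Suppose that each of them preserves $V_N$ for all large $N$. Then the $E_i$ and the $F_i$ satisfy the Serre relations.*

*Proof.* Let $Z$ be the left side of a relation (2), written for $E_i,E_j$. It commutes with $F_i$ and $F_j$. For $|i-j|>1$ this is immediate. For $|i-j|=1$, (11) gives

$$
\begin{aligned}
{}[Z,F_j]&=E_i^2\big([H_j]-[2][H_j-1]+[H_j-2]\big),\\
[Z,F_i]&=E_iE_j\big([H_i+1]-[2][H_i]+[H_i-1]\big)+E_jE_i\big([H_i+2]-[2][H_i+1]+[H_i]\big),
\end{aligned}
$$

and both vanish because $[z+1]+[z-1]=[2][z]$. Hence $Z$ commutes with $Z^T$, which is a polynomial in $F_i,F_j$.

Now $[H_i,Z]=\kappa Z$ with $\kappa=2$ or $3$. Taking traces on $V_N$ for large $N$, we get

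$$
\kappa\operatorname{tr}(ZZ^T)=\operatorname{tr}\big([H_i,Z]Z^T\big)=\operatorname{tr}\big(H_i[Z,Z^T]\big)=0 .
$$

A sum of squares in $\mathbb R[[h]]$ vanishes only if every term does, so $Z=0$. Transposition gives the relations for the $F_i$. $\square$

In particular the operators $E_n$ of Proposition 1 satisfy the Serre relations. We now express $A_n$ and $B_n$ through $E_n$ and $F_n$, using the elementary identity

$$
[z\pm1]-p^{-1}[z]=\pm p^{\pm z},\qquad p\in\{q,q^{-1}\}.\tag{12}
$$

Let $\hat x_{i,n}$ be the entries of $\hat X$. Define a diagonal operator $G$ by

$$
GX=q^{g(X)}X,\qquad g(X)=\tfrac12\sum_{i,n}(-1)^n\big(x_{i,n}^2-\hat x_{i,n}^2\big).
$$

The sum is finite. A raising move in row $n$ with midpoint $t$ adds $(-1)^nt$ to $g$. Put $\tilde A_n=G^{-1}A_nG$ and $\tilde B_n=G^{-1}B_nG$.

**Proposition 3.** *We have $\tilde A_0=E_1q^{\lambda_1+1/2}$. For $n\ge1$ and $p=q^{(-1)^n}$,*

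$$
\tilde A_n=p^{1/2}\big(E_nE_{n+1}-p^{-1}E_{n+1}E_n\big),\qquad \tilde B_n=p^{-1/2}\big(F_{n+1}F_n-p\,F_nF_{n+1}\big).\tag{13}
$$

*Proof.* The first formula holds because the raising move in row $1$ has midpoint $\lambda_1+\frac12$.

Let $X$ and $X_{jl}$ be patterns as in (6), and put $d=t-s\in\mathbb Z+\frac12$. By (10), the product of the weights of the two moves is $-PQ\,[d+\frac12]^2$ if row $n$ is moved first, and $-PQ\,[d-\frac12]^2$ if row $n+1$ is moved first. The intermediate array can violate only an inequality between the two moving entries. It does so exactly when the corresponding bracket $[d\pm\frac12]$ vanishes.

At least one order is therefore allowed, so $-PQ$ has positive constant term. Put $C=\sigma(-PQ)^{1/2}$. Since $\sigma(d\pm\frac12)\ge0$, the matrix elements from $X$ to $X_{jl}$ are in all cases

$$
C\,[d+\tfrac12]\ \text{ for }E_{n+1}E_n,\qquad C\,[d-\tfrac12]\ \text{ for }E_nE_{n+1}.
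$$

By (12), the right side of the first formula in (13) has matrix element $-Cp^{-d}$. So does $\tilde A_n$, because $q^{g(X_{jl})-g(X)}=p^d$. Likewise both sides of the second formula have matrix element $-Cp^{d}$ from $X_{jl}$ to $X$. $\square$

**Proposition 4.** *The operators (8), (9) satisfy the relations (1) and (2).*

*Proof.* For $n\ge1$ the operator $A_n$ raises $\lambda_n$ and lowers $\lambda_{n+2}$ by one, while $A_0$ raises $\lambda_1$ and lowers $\lambda_2$. This gives the first line of (1). Next,

$$
\rho(h_i-h_{i+1}+\delta_{i0}c)=\lambda_{n(i)}-\lambda_{n(i+1)}.
$$

Up to transposition, the last relation in (1) therefore amounts to $[A_0,B_0]=[H_1]$, which is part of (11), and to

$$
\begin{aligned}
&[A_n,B_n]=[H_n+H_{n+1}] &&(n\ge1),\\
&[A_n,B_m]=0 &&(m-n=2,4,\dots),\\
&[A_n,A_m]=0 &&(m-n=1,3,\dots).
\end{aligned}\tag{14}
$$

We may check these for $\tilde A_n,\tilde B_n$. When $m\ge n+2$, the two operators are by Proposition 3 polynomials in mutually commuting sets of operators. Only two cases remain.

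*The commutator $[\tilde A_n,\tilde B_n]$.* Write $E,F,H$ for the index $n$ and $E',F',H'$ for the index $n+1$. Let $a=EE'-p^{-1}E'E$. From (11) and (12),

$$
[a,F]=-E'p^{-H},\qquad [a,F']=p^{H'}E.\tag{15}
$$

Using $p^{-H}F'=F'p^{-H-1}$ and $Fp^{H'}=p^{H'-1}F$, we obtain

$$
[a,\,F'F-pFF']=p^{H'}[E,F]+[E',F']\,p^{-H}=p^{H'}[H]+[H']p^{-H}=[H+H'].
$$

*The commutator $[\tilde A_n,\tilde A_{n+1}]$.* For $n\ge1$ write $x,y,z$ for $E_n,E_{n+1},E_{n+2}$. Since $p$ alternates with $n$, the two operators are multiples of $yx-pxy$ and $yz-pzy$. As $xz=zx$, the commutator of the latter is

$$
(yxy)z+p^2x(yzy)-(yzy)x-p^2z(yxy)-p\,(xy^2z-zy^2x).
$$

Multiply by $[2]$ and substitute the Serre relations $[2]yxy=y^2x+xy^2$ and $[2]yzy=y^2z+zy^2$. The result is $(1+p^2-p[2])(xy^2z-zy^2x)=0$. For $n=0$, directly,

$$
[E_1q^{\lambda_1},\,E_1E_2-qE_2E_1]=q\big(E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2\big)q^{\lambda_1}=0 .
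$$

This proves (1). The relations (2) follow from Proposition 2, applied to $\rho(e_i)$, $\rho(f_i)$ and $\lambda_{n(i)}-\lambda_{n(i+1)}$. $\square$

Since $\operatorname{End}V$ is $h$-adically complete, $\rho$ extends to a representation of $U$. We record that

$$
\rho(e_i)V_N\subset V_N\ \text{ if }\ i,i+1\in I_N,\qquad \rho(e_i)V_N=0\ \text{ otherwise}.\tag{16}
$$

In the first case only rows $n<N$ change. In the second case the last row changed has number at least $N$. It is an even row that is raised or an odd row that is lowered, while the next row stays equal to the signature. This violates (3).

The submodules $h^kV$ are always present, so irreducibility over $\mathbb C[[h]]$ means that there are no other nonzero submodules.

**Proposition 5.** *The $U$-module $V$ has highest weight vector $\hat X$. The quotient $V/hV$ is irreducible, and the nonzero submodules of $V$ are the $h^kV$, $k\ge0$.*

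*Proof.* The weight vector $\hat X$ is annihilated by all $\rho(e_i)$, by (16) with $N=1$.

Now work modulo $h$. Then $G=1$, and (15) gives $E_{n+1}=-[A_n,F_n]$ and, by transposition, $F_{n+1}=-[E_n,B_n]$. Since $E_1=A_0$ and $F_1=B_0$, all $E_n,F_n$ lie in $\rho(U)$. It is thus enough to show that each $V_N/hV_N$ is irreducible under $E_n,F_n$, $n<N$.

List the entries of row $n$ as $y_{1,n}>\dots>y_{n,n}$. Call row $n$ *tight* if $y_{a,n}=y_{a,n+1}-\frac12$ for all $a\le n$. Let $v\ne0$ be annihilated by $E_1,\dots,E_{N-1}$. We show by induction on $n<N$ that row $n$ is tight in every pattern occurring in $v$. The empty row $0$ starts the induction.

Suppose that $y_{a,n}<y_{a,n+1}-\frac12$ in such a pattern $X$. This entry can be raised, because for $a>1$ its other upper bound satisfies

$$
y_{a-1,n-1}=y_{a-1,n}-\tfrac12\ge y_{a,n+1}.
$$

Let $Y$ be the resulting pattern. Any pattern of $v$ that contributes $Y$ to $E_nv$ agrees with $X$ outside row $n$. By tightness of row $n-1$, it has the same first $n-1$ entries in row $n$ as $X$. It also has the same sum in that row, so it equals $X$. Hence $E_nv\ne0$, a contradiction.

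Thus $v$ is a multiple of the unique pattern $X_0\in V_N$ with tight rows $1,\dots,N-1$. The $E_n$ increase the sum of the entries, so every nonzero invariant subspace $W$ contains such a vector $v$, and hence contains $X_0$. The orthogonal complement of $W$, for the bilinear form in which the patterns are orthonormal, is invariant and does not contain $X_0$. It is therefore zero, and $W=V_N/hV_N$.

Finally, let $v\in V\setminus hV$. We have shown that $\rho(U)v+hV=V$. Iterating and using the completeness of $U$, we get $\rho(U)v=V$. Hence $h^kv$ generates $h^kV$. $\square$

## 3. REPRESENTATIONS OF THE ALGEBRA $U_h(A_\infty)$

An *ordered monomial* is a product $m=m_-m_0m_+$ of a word $m_-$ in the $f_i$, a word $m_0$ in the $h_i$ and $c$, and a word $m_+$ in the $e_i$. Its *type* $\tau=(\alpha,\gamma,l,\beta)$ records the multiplicities $\alpha_i,\gamma_i,l,\beta_i$ of the letters $f_i,h_i,c,e_i$. We write $S(\alpha)=\{i:\alpha_i\neq0\}$, and likewise for $\gamma$ and $\beta$. Let $U_\tau$ be the span of the monomials of type $\tau$.

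The triangular decomposition [7] states that $U$ is the $h$-adically completed direct sum of the $U_\tau$. By a *series* we mean an arbitrary formal sum $u=\sum_\tau u_\tau$ with $u_\tau\in U_\tau$. Series are multiplied term by term, after which the products are reordered and terms of equal type are collected. We take the definitions of [7] in the form recorded in [11], written modulo powers of $h$.

**Definition 1.** *A series $u$ belongs to $U_h(A_\infty)$ if, for every $K$, the types with $u_\tau\notin h^KU$ have bounded $l$ and satisfy the following conditions.*

*(i) Each integer lies in only finitely many of the intervals that occur as connected components of the sets $S(\alpha)\cup S(\gamma)$.*

*(ii) For each $r$, only finitely many of these types have $S(\alpha)\cup S(\gamma)\cup S(\beta)\subset(-r,r)$.*

**Definition 2.** *A module is restricted if every vector is a sum $\sum_k h^kv_k$ in which each $v_k$ is annihilated, for some $r=r_k$, by*

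- *the words in the $e_i$ that contain a letter with $|i|\ge r$;*
- *the $f_i$ and the $h_i$ with $|i|\ge r$.*

From now on we assume that $M_i=\xi_0$ for $i\ll0$ and $M_i=\xi_1$ for $i\gg0$. This is the finite signature case of [11]. We consider only those $N$ for which these equalities hold outside $I_N$.

Given $N$, the *inner* generators are $c$, the $h_i$ with $i\in I_N$, and the $e_i,f_i$ with $i,i+1\in I_N$. We call $f_i$ *far* if $i,i+1\notin I_N$. An ordered monomial is *outer* if $m_+$ or $m_0$ contains a letter that is not inner, or if $m_-$ ends with a far letter.

Let $J_{N,K}$ be the sum of $h^KU$ and the span of the outer monomials. It decreases as $N$ grows, and it contains the components $y_\tau$ of each of its elements $y$. For fixed $\tau$ and large $N$ these components lie in $h^KU$, since no monomial of type $\tau$ is then outer.

**Proposition 6.** *Outer monomials annihilate $V_N$. In particular $\rho(J_{N,K})V_N\subset h^KV$, and $V$ is restricted.*

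*Proof.* By (16), the word $m_+$ preserves $V_N$, and annihilates it if some letter is not inner. For $i\notin I_N$ the element $h_i$ acts on $V_N$ as $M_i-\xi_0$ (if $i<0$) or $M_i-\xi_1$ (if $i>0$), which is zero. Finally, let $f_i$ be far and let $X\in V_N$ be a pattern. Then

$$
\rho(f_i)^T\rho(f_i)X=\rho(e_if_i)X=\rho\big(f_ie_i+[h_i-h_{i+1}]\big)X=0 .
$$

Since $\rho(f_i)$ has entries in $\mathbb R[[h]]$, it follows that $\rho(f_i)X=0$. $\square$

The next proposition is needed only to show that the extension of $\rho$ respects products, which is stated without proof in [11].

**Proposition 7.** *$J_{N,K}$ is a left ideal of $U$, and it is stable under right multiplication by inner generators.*

*Proof.* Let $m$ be outer. Multiplying it on the left by $f_j$, $h_j$ or $c$ and reordering clearly gives outer monomials. Reordering $e_jm$ gives terms of two kinds.

In the first kind, $e_j$ joins $m_+$ and shifts $h_j,h_{j+1}$ in $m_0$ by constants. If $e_j$ is not inner, these terms are outer. If it is inner, only inner letters are shifted, and the terms are outer again.

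In the second kind, a letter $f_j$ of $m_-$ is replaced by $[e_j,f_j]$. These terms could fail to be outer only if $f_j$ is the last letter of $m_-$ and is far. But then $[e_j,f_j]=[h_j-h_{j+1}]$ is divisible by $h_j-h_{j+1}$, and neither of these letters is inner.

Now let $y$ be an inner generator. If $m_+$ has a letter that is not inner, this letter survives in every term of the reordered product $my$. Otherwise $m=m'z$, where $z$ is either an $h_i$ that is not inner or a far $f_i$, because such a letter commutes with all inner generators. Then $my=m'yz\in Uz\subset J_{N,K}$. $\square$

Call a family of elements of $U$ *summable* if, for all $N$ and $K$, almost all its members lie in $J_{N,K}$. Call a series summable if its terms form a summable family. For a summable series, Proposition 6 shows that

$$
\rho(u)v=\sum_\tau\rho(u_\tau)v\tag{17}
$$

converges $h$-adically for every $v\in V$.

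**Proposition 8.** *Every element of $U_h(A_\infty)$ is summable. The product of two summable series is defined and summable, and $\rho(uu')=\rho(u)\rho(u')$. Hence (17) is a restricted highest weight irreducible representation of $U_h(A_\infty)$.*

*Proof.* Let $u\in U_h(A_\infty)$ and suppose that $u_\tau\notin J_{N,K}$. Then $S(\beta)$ and $S(\gamma)$ lie in $I_N$. Moreover, every connected component of $S(\alpha)$ meets $I_N\cup(I_N-1)$. Otherwise its letters would be far and could be commuted to the right end of $m_-$.

So every component of $S(\alpha)\cup S(\gamma)$ meets this fixed finite set. By (i), the three supports lie in a bounded interval independent of $\tau$. By (ii), there are only finitely many such $\tau$. Thus $u$ is summable.

Now let $u$ and $u'$ be summable and fix $N,K$. For almost all $\tau'$ we have $u'_{\tau'}\in J_{N,K}$, and then $u_\tau u'_{\tau'}\in J_{N,K}$ for every $\tau$. For each remaining $\tau'$, choose $N'\ge N$ for which all letters of $u'_{\tau'}$ are inner. By Proposition 7, $u_\tau u'_{\tau'}\in J_{N',K}\subset J_{N,K}$ for almost all $\tau$.

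The family $(u_\tau u'_{\tau'})$ is therefore summable. In particular, its components of any fixed type have an $h$-adically convergent sum, so $uu'$ is defined.

Let $y\in U$ be the sum of the finitely many $u_\tau u'_{\tau'}$ outside $J_{N,K}$. Every component of $uu'-y$ lies in $J_{N,K}$, so $uu'$ is summable. By Proposition 6, for $v\in V_N$,

$$
\rho(uu')v\equiv\rho(y)v\equiv\sum_{\tau,\tau'}\rho(u_\tau)\rho(u'_{\tau'})v=\rho(u)\rho(u')v \pmod{h^K}.
$$

As $N$ and $K$ are arbitrary, $\rho$ is multiplicative. It is $\mathbb C[[h]]$-linear, hence $h$-adically continuous. The remaining assertions follow from Propositions 5 and 6, since $U\subset U_h(A_\infty)$. $\square$

This completes the proof of (a) and (b). We close with three remarks.

First, the hypothesis in (b) is necessary for (17). The terms of $\sum_i\rho(h_i)\hat X$ tend to zero only in the finite signature case.

Second, the highest weight is the unique maximal weight of $V$, and (5)–(9) depend only on the differences of $M_i,\xi_0,\xi_1$. Two of the modules are therefore isomorphic exactly when their data differ by a common additive constant. The statement in [11] that different signatures give inequivalent representations should be read modulo this shift.

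Third, let $h$ be a complex number for which $q$ is not a root of unity. Continue all $[k]^{1/2}$, $k\ge1$, from $h=0$ along one path on which no $[k]$ vanishes. Each identity between matrix elements above has finitely many terms, so the relations and the vanishing statements persist. The specialized module is also irreducible. Indeed, (15) and its transpose with $p$ inverted recover $E_n,F_n$ from the operators $\tilde A_m,\tilde B_m,q^{\pm\lambda_m}$, and the argument with tight rows uses only that the weights $w$ are nonzero.

## References

1. Date, E., Jimbo, M., Kashiwara, M., Miwa, T.: Operator approach to the Kadomtsev–Petviashvili equation. Transformation groups for soliton equations III. J. Phys. Soc. Japan **50**, 3806–3818 (1981).
2. Donnelly, R.G.: Extremal properties of bases for representations of semisimple Lie algebras. J. Algebraic Combin. **17**, 255–282 (2003).
3. Gel'fand, I.M., Zetlin, M.L.: Finite-dimensional representations of the group of unimodular matrices. Dokl. Akad. Nauk SSSR **71**, 825–828 (1950).
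4. Hersh, P., Lenart, C.: Combinatorial constructions of weight bases: the Gelfand–Tsetlin basis. Electron. J. Combin. **17**, R33 (2010) and arXiv:0804.4719.
5. Jimbo, M.: Quantum $R$ matrix related to the generalized Toda system: an algebraic approach. In: Lecture Notes in Physics **246**, Springer (1986).
6. Kac, V.G., Peterson, D.H.: Spin and wedge representations of infinite-dimensional Lie algebras and groups. Proc. Natl. Acad. Sci. USA **78**, 3308–3312 (1981).
7. Levendorskii, S., Soibelman, Y.: Quantum group $A_\infty$. Commun. Math. Phys. **140**, 399–414 (1991).
8. Lusztig, G.: *Introduction to Quantum Groups.* Birkhäuser (1993).
9. Palev, T.D.: J. Math. Phys. **31**, 579 and 1078 (1990).
10. Palev, T.D., Stoilova, N.I.: Highest weight representations of the quantum algebra $U_h(gl_\infty)$. Preprint ICTP IC/97/29 (1997) and q-alg/9704001.
11. Palev, T.D., Stoilova, N.I.: Highest weight irreducible representations of the quantum algebra $U_h(A_\infty)$. Preprint ICTP IC/97/92 (1997).
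12. Ueno, K., Takebayashi, T., Shibukawa, Y.: Gelfand–Zetlin basis for $U_q(gl(N+1))$ modules. Lett. Math. Phys. **18**, 215–221 (1989).
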